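\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{note}{Note}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\ZZ}{\mathrm{Z}(2,\frac12)}
\newcommand{\half}{\tfrac12}

\title{A short proof of the classification of 2-generated axial algebras of Majorana type with a flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Yabe's classification of the 2-generated axial algebras of Majorana type $(\xi,\eta)$ that admit a flip. Every computation can be checked by hand. The proof also shows that the known list is incomplete in characteristic 11, where two algebras with ten axes, of dimensions 8 and 7, must be added. In every other characteristic the list is confirmed.
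\end{abstract}

\section{Introduction}
Sakuma \cite{s07} determined the subalgebras of Griess algebras generated by two Ising vectors. His theorem was extended to Majorana algebras in \cite{ipss} and to axial algebras with a Frobenius form in \cite{hrs1}. Rehren \cite{r} replaced the eigenvalues $\frac14,\frac1{32}$ by parameters $\xi,\eta$, which gives the fusion rule of Table \ref{tabfrule}. The resulting algebras are said to be of Majorana type, or of Monster type.

Yabe \cite{y} classified those which are generated by two axes exchanged by an automorphism, leaving open one case in characteristic 5. Apart from the algebras of Jordan type \cite{hrs2}, his list consists of twelve families, some quotients of them, and the quotients of an infinite-dimensional algebra $\ZZ$, which was found independently in \cite{fms1}. The open case was settled in \cite{fm}. The ideals of these algebras are described in \cite{fmm,mm}. Franchi, Mainardis and Shpectorov reproved the case $\xi=2\eta$ in \cite{fms3}. In \cite{fms2} they treated generic parameters and $(\frac14,\frac1{32})$ without a flip, using computer algebra. See \cite{gs} for later developments. We know of no second proof of the whole of Yabe's theorem.

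\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$\star$&1&0&$\xi$&$\eta$\\ \hline
1&1&$\emptyset$&$\xi$&$\eta$\\
0&$\emptyset$&0&$\xi$&$\eta$\\
$\xi$&$\xi$&$\xi$&$1,0$&$\eta$\\
$\eta$&$\eta$&$\eta$&$\eta$&$1,0,\xi$
\end{tabular}
\caption{The fusion rule}
\label{tabfrule}
\end{table}

The proof in \cite{y} is divided according to the dimension of the span of the axes, the parity of the relation among them, the dimension of the algebra and the dimensions of the eigenspaces. The fusion rule is then imposed afresh in each case. We instead express the fusion rule at the outset by a few identities, written in terms of one vector $d$ which the flip negates. They show that the minimal polynomial of the shift $a_i\mapsto a_{i+1}$ belongs to a short list. For each polynomial they then give the parameters, through equations which are linear or split into linear factors. We use no dimension bound, no classification of algebras of Jordan type and no computer.

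Yabe's theorem cannot be proved exactly as stated, because it fails in characteristic 11. We construct the missing algebra as a fibre product and prove the corrected statement. In every other characteristic this statement contains Theorems 1 and 2 of \cite{y}, including the list of quotients.

Several ingredients come from earlier work. The elements $p_i,x_i,z_i$ and formula \eqref{ap} are, up to normalization, those of \cite{r,y}, and go back to \cite{s07,ipss}. Identities \eqref{B} and \eqref{C} are rearrangements of formulas in \cite{r,y,fms2}. From \cite{y} we take three ideas: using the invariance of $p_1^2$, multiplying a relation among axes by an axis, and passing to the subalgebras $\langle a_0,a_k\rangle$. Step \ref{s1} follows Yabe's argument. The simplification comes from the form \eqref{D} of the invariance, from the reduction modulo $x_1$ in Lemma \ref{lemmod}, and from the case division which these allow.

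Section 2 proves the identities and Section 3 describes the algebras. Section 4 states the theorems and divides the classification into steps. Section 5 contains the proofs.

\section{Axial algebras of Majorana type}
Let $\F$ be a field with $\ch\F\ne2$, and let $0,1,\xi,\eta\in\F$ be distinct. Put
\[
\gamma=\xi-\eta,\qquad \delta=\xi-2\eta,\qquad \epsilon=\xi-4\eta,\qquad \nu=1-2\eta .
\]

\subsection{Axes and flips}
Let $M$ be a commutative $\F$-algebra, and write $M(a,\alpha)$ for the $\alpha$-eigenspace of multiplication by $a$. An \emph{axis} is a nonzero idempotent $a$ such that
\[
M=\F a\oplus M(a,0)\oplus M(a,\xi)\oplus M(a,\eta)
\]
and the eigenspaces multiply as in Table \ref{tabfrule}. By the table, multiplication by any $z\in\F a+M(a,0)$ preserves each eigenspace. Hence $a(zw)=z(aw)$ for all $w$, which is known as the Seress condition.

Throughout, $M$ is generated by axes $a_0,a_1$ and has a \emph{flip}, that is, an automorphism $\theta$ exchanging them. We say that $M$ is of \emph{Jordan type} if $M(a_0,\xi)=0$ or $M(a_0,\eta)=0$. Let $\tau$ be the automorphism which is $-1$ on $M(a_0,\eta)$ and $1$ on the sum $M^+$ of the other eigenspaces. Put $t=\theta\tau$ and $G=\langle t,\tau\rangle$, so that $\tau t\tau=t^{-1}$. Let $M^G$ be the subalgebra fixed by $G$. We write $u\sim v$ when $u-v\in M^G$.

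\subsection{Relations among the axes}
Put $a_i=t^ia_0$, so that $\tau a_i=a_{-i}$. Let $V$ be the span of the $a_i$. The \emph{axial dimension} is $D=\dim V$. We call $h\in\F[t^{\pm1}]$ a \emph{relation} if $ha_0=0$. The \emph{width} of $h$ is the difference between its largest and smallest exponents. A nonzero relation has width at least $D$.

If $D<\infty$, the relations are the multiples of a monic polynomial $f$ of degree $D$ with $f(0)\neq0$, and any $D$ consecutive axes form a basis of $V$. The set of roots of $f$ is closed under inversion. If $f(1)=0$, the vectors of $V$ fixed by $t$ are the multiples of $\Sigma=\frac{f}{t-1}\,a_0$.

Put $T_i=\half(t^i+t^{-i})$ and $T=T_1$. Thus $T_2=2T^2-1$ and $T_3=4T^3-3T$.

\subsection{Products of axes}
Let $\varphi(w)a_0$ be the component of $w$ in $\F a_0$. For $w\in M^+$, define $[w]\in M(a_0,\xi)$ by
\[
a_0w=\varphi(w)a_0+[w].
\]
For $i\in\mathbb Z$ we define the scalars
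\begin{gather*}
\lambda_i=\varphi(a_i),\qquad \ell_i=\lambda_i-\eta,\qquad \pi_i=(1-\xi)\lambda_i-\eta,\\
\rho_i=\pi_i+2\eta\gamma=(1-\xi)\ell_i+\eta\delta=(1-\xi)(\lambda_i-1)+\nu(1-\gamma),
\end{gather*}
and the elements
\[
c_i=T_ia_0,\qquad p_i=a_0a_i-\eta(a_0+a_i),\qquad x_i=[c_i],\qquad z_i=p_i-\gamma c_i .
\]
Since $a_i-c_i\in M(a_0,\eta)$, we have $p_i=a_0c_i-\eta(a_0+c_i)$. So these elements lie in $M^+$ and are even in $i$. Moreover $p_0=\nu a_0$, and
\begin{gather}
x_i=p_i+\eta c_i-\ell_ia_0,\qquad [p_i]=\gamma x_i,\qquad \varphi(p_i)=\ell_i-\eta\lambda_i,\qquad a_0z_i=\pi_ia_0,\label{x}\\
a_0p_i=\gamma p_i+\rho_ia_0+\eta\gamma(c_i-a_0).\label{ap}
\end{gather}
Applying powers of $t$, we get
\begin{gather}
a_ja_{i+j}=t^jp_i+\eta(a_j+a_{i+j}),\qquad c_ic_j=\half T_i(p_{i+j}+p_{i-j})+\eta(c_i+c_j),\label{aa}\\
p_ia_j=\gamma p_i+\bigl(\rho_i+\eta\gamma(T_i-1)\bigr)a_j\qquad\text{if }p_i\in M^G.\label{pa}
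\end{gather}
The definition of $p_i$ also gives
\begin{equation}\label{av}
a_0v=\eta v+\sum h_ip_i\qquad\text{if }v=\sum h_ia_i\text{ and }\sum h_i=0 .
\end{equation}

The automorphism $t^i\tau$ exchanges $a_0$ and $a_i$. Hence \emph{$p_i$ is fixed by $t^i$}, a fact we use constantly. In particular $p_1\in M^G$. The vector
\[
d=(t-1)p_2\in M^+
\]
satisfies $td=-d$ and $p_2\sim-\half d$.

\begin{lemma}\label{lemrel}
Suppose that $M$ is not of Jordan type. Then $x_1\ne0$, $a_1\ne a_{-1}$ and $D\ge3$. Every relation $h=\sum h_it^i$ satisfies $h(1)=0$ and $\sum h_ip_i=0$.
\end{lemma}
\begin{proof}
If $a_1=a_{-1}$, then $\tau=1$ and $M(a_0,\eta)=0$. If $x_1=0$, then $p_1=\ell_1a_0-\eta c_1$, so $(t-1)(\eta T-\ell_1)$ is a relation and $V$ is spanned by $a_0$, $c_1$ and $a_1-a_{-1}$. Then $a_0V\subset V$, so $V$ is a subalgebra. Hence $V=M$ and $M(a_0,\xi)=0$.

So neither case occurs. It follows that $a_0,c_1,a_1-a_{-1}$ are independent, and that $p_1\ne0$ because $[p_1]=\gamma x_1$. For a relation $h$, \eqref{pa} gives $0=p_1(ha_0)=\gamma h(1)p_1$. Now apply \eqref{av}.
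\end{proof}

The next lemma is immediate from \eqref{x}.

\begin{lemma}\label{leme}
Suppose that $x_2=rx_1$ with $r\in\F$. Put $e=c_2-rc_1+\kappa a_0$, where $\eta\kappa=r\ell_1-\ell_2$. Then $p_2=rp_1-\eta e$. Hence $t^2e=e$ and $d=\eta(e-te)$.
\end{lemma}

\subsection{Consequences of the fusion rule}
\begin{lemma}
Put $W_{ij}=p_ic_j+p_jc_i$. Then
\begin{gather}
\varphi(z_ic_j)=\pi_i\lambda_j,\qquad z_ix_j=[z_ic_j],\label{F1}\\
[W_{ij}]-\delta[c_ic_j]=\xi(\ell_ix_j+\ell_jx_i).\label{F2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{x}, $z_i\in\F a_0+M(a_0,0)$. So multiplication by $z_i$ preserves the eigenspaces, which gives \eqref{F1}. Write $\xi c_i=x_i+y_i$ with $y_i=\ell_ia_0-z_i$. Neither $x_ix_j$ nor $y_iy_j$ has a component in $M(a_0,\xi)$. Hence
\[
\xi[c_ic_j]=y_ix_j+y_jx_i=\xi(\ell_ix_j+\ell_jx_i)-[W_{ij}-2\gamma c_ic_j],
\]
which is \eqref{F2}.
\end{proof}

The case $i=j=1$ gives the main identities. Put
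\[
K=2(1-2\xi)(2\lambda_1-\xi)+\delta\nu=4(1-2\xi)\ell_1+\delta(4\xi-2\eta-1).
\]

\begin{lemma}\label{lemmain}
We have
\begin{gather}
\varphi(d)=\nu(\lambda_1-\lambda_2),\label{A}\\
\delta[d]=Kx_1-\gamma\epsilon x_2,\label{B}\\
\tfrac2\gamma\,p_1^2=\bigl(2\gamma+2\delta-1+\tfrac{2\pi_1}{\gamma}\bigr)p_1+2\rho_1c_1+(2\rho_1-\rho_2)a_0+(\eta-\delta)p_2+\eta d-a_0d.\label{C}
\end{gather}
Consequently
\begin{equation}\label{D}
2\rho_1c_1+(2\rho_1-\rho_2)a_0+\tfrac\gamma2d-a_0d\in M^G .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{aa} and \eqref{pa},
\begin{align*}
p_1c_1&=\gamma p_1+(\pi_1+\eta\gamma)c_1+\tfrac{\eta\gamma}2(c_2+a_0),\\
c_1^2&=\half(p_2+d)+(\half+\eta)c_1,\\
z_1c_1&=\gamma p_1+(\pi_1-\tfrac\gamma2)c_1+\tfrac\gamma2(\eta c_2+\eta a_0-p_2-d).
\end{align*}
With \eqref{x}, the equation $\varphi(z_1c_1)=\pi_1\lambda_1$ becomes \eqref{A}, and \eqref{F2} becomes \eqref{B}. The equation $z_1x_1=[z_1c_1]$ reads
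\[
p_1^2=\gamma p_1c_1+a_0(z_1c_1)-\eta z_1c_1-\eta\pi_1a_0 .
\]
Expand it using \eqref{ap} and $a_0c_i-\eta c_i=p_i+\eta a_0$. The terms in $c_2$ cancel, and \eqref{C} remains. Finally, $p_1^2\in M^G$ and $p_2\sim-\half d$ give \eqref{D}.
\end{proof}

\begin{lemma}\label{lemg}
There is a polynomial $g=\epsilon T_2+k_1T+k_0$ with $k_0,k_1\in\F$ such that $2d=(t-1)ga_0$. In particular $d\in V$, and $(t^2-1)g$ is a relation. If $\eta=\half$ and $\lambda_1=\lambda_2=1$, we may take $g=2\epsilon(T-1)^2$.
\end{lemma}
\begin{proof}
Multiply \eqref{D} by $\delta$ and insert \eqref{B} and \eqref{x}. This gives $d+ga_0\in M^G$, where
\[
\eta\gamma g=\gamma\epsilon(\eta T_2-\ell_2)-K(\eta T-\ell_1)+\delta\bigl(2\rho_1T+2\rho_1-\rho_2-\varphi(d)\bigr).
\]
Now apply $t-1$. In the special case, $K=4\gamma\epsilon$ and $\rho_1=\rho_2=\varphi(d)=0$.
\end{proof}

The subalgebra $\langle a_0,a_k\rangle$ has the flip $t^k\tau$. So the results above apply to it, with $t$ replaced by $t^k$ and every index multiplied by $k$.

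\begin{lemma}\label{lemtwo}
If $a_{2k}=a_0$, then $(1-2\xi)(2\lambda_k-\xi)x_k=0$.
\end{lemma}
\begin{proof}
We may take $k=1$. Then $x_2=0$ and $d=\nu(a_1-a_0)$, so $[d]=\nu x_1$. Apply \eqref{B}.
\end{proof}

We need the case $(i,j)=(1,2)$ of \eqref{F2} only modulo $x_1$. From now on, $u\equiv v$ means $u-v\in\F x_1$.

\begin{lemma}\label{lemmod}
Suppose that $\delta\ne0$, and put $A=2\eta\gamma/\delta$ and $B=K/\delta$. Then
\begin{gather}
[tp_2]=Ax_2+Bx_1,\qquad [Tx_1]\equiv\tfrac\eta2x_2,\qquad [Tx_2]\equiv Ax_2+\tfrac\eta2x_3,\label{Tx}\\
\tfrac\delta2[Tp_3]\equiv\tfrac\eta2(\gamma+A)x_3+\bigl((1-2\xi)\ell_1+A^2+\tfrac\eta2B-\eta\gamma\bigr)x_2.\label{E}
\end{gather}
\end{lemma}
\begin{proof}
The first formula is \eqref{B}, and the next two follow from it and \eqref{x}. Since $c_1p_2=T(a_0\cdot tp_2)$, we have $[c_1p_2]\equiv A[Tx_2]+B[Tx_1]$. By \eqref{pa} and \eqref{aa},
\[
[p_1c_2]\equiv(\pi_1+\eta\gamma)x_2+\tfrac{\eta\gamma}2x_3,\qquad [c_1c_2]\equiv\half[Tp_3]+\eta x_2 .
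\]
Insert these in \eqref{F2}.
\end{proof}

One more formula is needed when $\xi=4\eta$.

\begin{lemma}
Suppose that $\epsilon=0$, $p_i,p_j\in M^G$ and $\rho_i=\rho_j=0$. Put $\lambda=\lambda_i=\lambda_j$. Then
\begin{equation}\label{H}
\begin{split}
\frac{p_ip_j}{3\eta^2}={}&(\half T_i-1)(p_{i+j}+p_{i-j})+p_i+p_j\\
&+(\lambda_{i+j}+\lambda_{i-j}-2\lambda)a_0+2\bigl(\tfrac\lambda\eta-2\bigr)(x_i+x_j).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Here $\gamma=3\eta$, $\delta=2\eta$ and $\pi_i=-6\eta^2$. By \eqref{F1},
\[
p_ip_j=\gamma p_jc_i-\eta z_ic_j+[z_ic_j]+\pi_i\ell_ja_0 .
\]
Symmetrize in $i,j$ and eliminate $[c_ic_j]$ by \eqref{F2}. This gives
\[
p_ip_j=\eta W_{ij}-[W_{ij}]+3\eta^2c_ic_j+6\eta\ell_i(x_i+x_j-\eta a_0).
\]
By \eqref{pa}, $W_{ij}=3\eta(p_i+p_j)+3\eta^2(c_{i+j}+c_{i-j}-c_i-c_j)$. Now insert \eqref{aa} and $\eta c_k=x_k-p_k+\ell_ka_0$.
\end{proof}

\section{The algebras}
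The formulas of Section 2 let us specify each finite-dimensional algebra by a few data. These are the polynomial $f$, the first values $\lambda_i$, and linear equations which, through \eqref{x}, express $p_2$ (and $p_3$ if $D=6$) in a basis.

The underlying space is $V\oplus\F p_1$ if $D\le5$, and $V\oplus\F p_1\oplus\F q$ if $D=6$. Here $V=\F[t]/(f)$, and $t$ fixes $p_1$ and $q$. The remaining $p_i$ are given by the recurrence in Lemma \ref{lemrel}. The products are given by \eqref{aa}, \eqref{pa} and \eqref{C}, and for $D=6$ by $qw=\varphi(q)w$.

If $D\le5$ and $[\Sigma]=sx_1$, we put $q=sp_1-\gamma\Sigma$. When $\varphi(q)=0$, a superscript $\times$ denotes the quotient by $\F q$.

Except for $\VI_3$, the names and the algebras are those of \cite[Section 3]{y}. A few structure constants are misprinted there: for example, in $\VV_1$ the coefficient of $a_i$ in $p_1a_i$ should be $-\eta\gamma$. For the fact that the twelve families do satisfy the axioms, see \cite{r,y,mm}. Our proofs do not use it.

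\subsection{The algebras $\III(\xi,\eta,\alpha)$}
Here $\xi\ne\half$, $\alpha\nu=0$ and $f=t^3+\alpha(t^2-t)-1$. The data are
\[
x_2=(1-\alpha)x_1,\qquad \lambda_1=\frac\xi2+\frac{(1-\alpha)\gamma\epsilon-\delta\nu}{4(1-2\xi)},\qquad \lambda_2=(1-\alpha)\lambda_1+\alpha .
\]
We have $s=2$, and $\varphi(q)=2\pi_1-\gamma(1+\alpha)$ equals
\[
-\frac{\xi(3\xi^2+3\xi\eta-\eta-1)}{2(2\xi-1)}\quad\text{if }\alpha=0,\qquad -\frac{\xi(\xi+1)(\alpha+3)}4\quad\text{if }\eta=\half .
\]

\subsection{The algebras $\IV_1$, $\IV_2$ and $\IV_3$}
For $\IV_2(\xi,\eta,\mu)$ we have $f=t^4-1$. With $m=-\eta\mu$, the data are
\[
x_2=-2\mu x_1,\qquad (1-\xi)\ell_1=m(m+\gamma),\qquad \lambda_2=-2\mu\ell_1 .
\]
The case $\mu=0$ is called $\IV_1(\xi,\eta)$. We have $s=2-2\mu$. In the cases listed in Table \ref{tabalg},
\[
\varphi(q)=4m^2+(4\gamma-1)m-2\xi\eta-\gamma .
\]
This is $-2\xi\eta-\gamma$ for $\IV_1$. It is $-4\eta\nu$ for the first family $\IV_2$, and $-\half\xi(\xi+1)$ for the other two.

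For $\IV_3(\half,2)$ we have $f=(t+1)(t^3-1)$, $x_2=0$ and $\lambda_1=\lambda_2=1$. Here $s=3$ and $\varphi(q)=0$.

\subsection{The algebras $\VV_1$ and $\VV_2$}
For $\VV_1(\xi,\frac{5\xi-1}8)$ we have $f=t^5-1$, $x_2=-x_1$ and $\lambda_1=\lambda_2=\frac34\eta$. For $\VV_2(\xi,\half)$ we have $f=(t-1)^5$, $x_2=4x_1$ and $\lambda_1=\lambda_2=1$. In both cases $s=0$. The quotient $\VV_2(\xi,\half)^\times$ has the same data as $\VV_2(\xi,\half)$, except that $f=(t-1)^4$.

\subsection{The algebras $\VI_1$, $\VI_2$ and $\VI_3$}
For $\VI_1(\xi,\frac\xi2)$ we have $f=t^6-1$ and
\[
\lambda_1=\lambda_3=\eta,\quad \lambda_2=\tfrac\eta2,\quad x_2=0,\quad q=p_3+2p_1-\eta\Sigma,\quad \varphi(q)=-\eta(7\eta+1).
\]

For $\VI_2(\xi,\frac{-\xi^2}{4(2\xi-1)})$ we have $\delta\ne0$, $f=t^6-1$ and
\begin{gather*}
\lambda_1=\frac{\xi^2(2-3\xi)}{16(2\xi-1)^2},\qquad \lambda_2=\frac{\xi(21\xi^2-18\xi+4)}{16(2\xi-1)^2},\qquad \lambda_3=\frac\xi2,\\
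x_3=-\frac{2\xi}\delta x_2-\frac\xi\eta x_1,\qquad
q=p_2-\frac\epsilon8\sum_{i=1}^6(-1)^ia_i+\frac{\xi\gamma}{8\eta}\Sigma+\frac{\delta^2(\xi+2\eta)}{8\eta^2\gamma}p_1 .
\end{gather*}
Substituting the $\lambda_i$ in \eqref{x} gives
\[
\varphi(q)=-\frac{(3\xi-2)(5\xi-2)(12\xi^2-\xi-2)}{8(2\xi-1)(9\xi-4)} .
\]
The factors $5\xi-2$ and $9\xi-4$ are nonzero, because $\delta$ and $\gamma$ are.

The new algebra $\VI_3(\half,-\half)$ is defined when $\ch\F=11$. It has $f=(t+1)(t^5-1)$ and
\[
\lambda_1=\lambda_2=\lambda_3=1,\quad x_1+x_2=\half(a_5-a_0-q),\quad x_3=x_1+2x_2,\quad \varphi(q)=0 .
\]

\subsection{The algebra $\ZZ$}
This algebra has basis $\hat a_i$ $(i\in\mathbb Z)$ and $\hat p_j$ $(j>0)$. With $\hat p_0=0$, the products are
\begin{gather*}
\hat a_i\hat a_j=\hat p_{|i-j|}+\half(\hat a_i+\hat a_j),\qquad
\hat a_i\hat p_j=\tfrac32\hat p_j-\tfrac34\hat a_i+\tfrac38(\hat a_{i-j}+\hat a_{i+j}),\\
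\hat p_i\hat p_j=\tfrac34(\hat p_i+\hat p_j)-\tfrac38(\hat p_{i+j}+\hat p_{|i-j|}).
\end{gather*}

\subsection{Recognition}
\begin{lemma}\label{lemrec}
Let $M$ be not of Jordan type. Suppose that it satisfies the data of an algebra $\hat M$ of Sections 3.1--3.4. If $D=6$, suppose also that $q\in M^G$, $[q]=0$ and $[\Sigma]\not\equiv0$. Then either $M\cong\hat M$, or $q\notin V$ in $\hat M$, $\varphi(q)=0$ and $M\cong\hat M^\times$.
\end{lemma}
\begin{proof}
Let $U$ be the image of the obvious linear map $\hat M\to M$. It contains all the $p_i$ and is the span of the products $a_ia_j$. It contains $p_1V$ by \eqref{pa}. It contains $p_1^2$ by \eqref{C}, since $d\in V$. If $D=6$, then $qa_i=\varphi(q)a_i$ for all $i$, and the Seress condition gives $q(a_ia_j)=\varphi(q)a_ia_j$. So $U$ is a subalgebra, $U=M$, and the map is a homomorphism.

The map is injective on $V$, and the $V$-component of an element of its kernel lies in $V\cap M^G\subset\F\Sigma$. If $f=(t-1)^4$, then $\tau\Sigma=-\Sigma$, and the kernel is zero because $p_1\ne0$. In the other cases, apply $[\,\cdot\,]$ and use $[p_1]=\gamma x_1\neq0$. This shows that the kernel lies in $\F q$.
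\end{proof}

\section{Main results}
\begin{theorem}\label{thm1}
Let $M$ be a 2-generated axial algebra of Majorana type $(\xi,\eta)$ with a flip, over a field of characteristic not $2$. In characteristic $5$, assume that $D\le5$ or $(\xi,\eta,\lambda_1)\ne(2,\half,1)$. Then $M$ is of Jordan type, or is a quotient of $\ZZ$, or is isomorphic to an algebra $\hat M$ or $\hat M^\times$ of Table \ref{tabalg}.
\end{theorem}

\begin{theorem}\label{thm2}
In characteristic $11$, $\VI_3(\half,-\half)$ and $\VI_3(\half,-\half)^\times$ are 2-generated axial algebras of Majorana type with a flip. They do not occur in the list of \cite{y}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|l|}
\hline
$D$&$\dim$&$\hat M$&$\hat M^\times$ occurs\\ \hline
3&4&$\III(\xi,\eta,0)$, $\xi\ne\half$&if $\eta=\frac{1-3\xi^2}{3\xi-1}$\\
&&$\III(\xi,\half,\alpha)$&if $\xi=-1$ or $\alpha=-3$\\ \hline
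4&5&$\IV_1(\frac14,\eta)$&if $\eta=\half$\\
&&$\IV_1(\xi,\frac\xi2)$&if $\xi=-\half$\\
&&$\IV_2(\half,\eta,\frac{1-4\eta}{2\eta})$&never\\
&&$\IV_2(\xi,\frac{\xi^2}2,\frac1\xi)$&if $\xi=-1$\\
&&$\IV_2(\xi,\frac{1-\xi^2}2,\frac{-1}{\xi+1})$&never\\
&&$\IV_3(\half,2)$&always\\ \hline
5&6&$\VV_1(\xi,\frac{5\xi-1}8)$&never\\
&&$\VV_2(\xi,\half)$&always\\ \hline
6&8&$\VI_1(\xi,\frac\xi2)$&if $\xi=-\frac27$\\
&&$\VI_2(\xi,\frac{-\xi^2}{4(2\xi-1)})$, $5\xi\ne2$&if $3\xi=2$ or $12\xi^2-\xi-2=0$\\
&&$\VI_3(\half,-\half)$, $\ch\F=11$&always\\ \hline
\end{tabular}
\caption{The algebras of Theorem \ref{thm1}. In each row $0,1,\xi,\eta$ are distinct and all denominators are nonzero.}
\label{tabalg}
\end{table}

\begin{note}
Without its last row, Table \ref{tabalg} is the table of \cite{y}. The last column comes from the values of $\varphi(q)$ in Section 3. In the notation of \cite{mm}, the first twelve rows are 3A, $\mathrm{IY}_3$, 4A, 4J, 4Y, 4B, 4Y, 6Y, 5A, $\mathrm{IY}_5$, 6J and 6A.
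\end{note}

\begin{note}
The algebra $\VI_3$ satisfies $a_3-a_{-3}+a_2-a_{-2}=0$. This relation arises in Section 5.6 of the arXiv version of \cite{y} and is discarded there. The algebra is also absent from the classification as stated in \cite{mm}. We have not examined its effect on the classification without a flip reported in \cite{gs}.
\end{note}

We prove Theorem \ref{thm1} in six steps. Assume that $M$ is not of Jordan type.

\begin{step}\label{s1}
Let $(\xi,\eta,\lambda_1)=(2,\half,1)$. If $\ch\F\ne5$ or $D\le5$, then $M$ is a quotient of $\ZZ$.
\end{step}

In the remaining steps, assume that $(\xi,\eta,\lambda_1)\ne(2,\half,1)$.

\begin{step}\label{s2}
Either $M$ is $\VV_1$, $\VV_2$ or $\VV_2^\times$, or one of the following holds:
\begin{itemize}
\item[\rm(i)] $f=t^3+\alpha(t^2-t)-1$ for some $\alpha\in\F$;
\item[\rm(ii)] $f=t^4-1$;
\item[\rm(iii)] $f=t^6-1$, and $x_3\equiv-4x_2$ if $\epsilon=0$;
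\item[\rm(iv)] $\nu\ne0$, $f=(t+1)(t^N-1)$ and $d=\nu(a_N-a_0)$, where $N=3$ or $5$;
\item[\rm(v)] $\nu\ne0$ and $f=(t^4-1)(t^2+t+1)$.
\end{itemize}
\end{step}

\begin{step}\label{s3}
In case {\rm(i)}, $M$ is $\III$ or $\III^\times$.
\end{step}

\begin{step}\label{s4}
In case {\rm(ii)}, $M$ belongs to one of the five rows $\IV_1$, $\IV_2$ of Table \ref{tabalg}.
\end{step}

\begin{step}\label{s5}
In case {\rm(iii)}, $M$ belongs to the row $\VI_1$ or $\VI_2$.
\end{step}

\begin{step}\label{s6}
In case {\rm(iv)}, $M$ belongs to the row $\IV_3$ or $\VI_3$. Case {\rm(v)} does not occur.
\end{step}

\section{Proofs of the theorems}
Each identification below is made by Lemma \ref{lemrec}, so it suffices to derive the data.

\subsection{Proof of Step \ref{s1}}
Here $\epsilon=\nu=\rho_1=K=0$ and $\delta=1$. So $a_0d=0$ by \eqref{A} and \eqref{B}, and \eqref{D} gives $\frac\gamma2d-\rho_2a_0\in M^G$. Applying $t^2-1$ gives $\rho_2=0$, that is, $\lambda_2=1$. Then $d\in M^G$, so $d=0$.

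We show by induction that $p_n\in M^G$ and $\lambda_n=1$ for all $n\geq1$. Let $n\ge3$. For $i=1,2$ and $j=n-i$, \eqref{H} gives
\[
(\half T_i-1)p_n+(\lambda_n-1)a_0\in M^G .
\]
Applying $t^n-1$ gives $(\lambda_n-1)(a_n-a_0)=0$, so $\lambda_n=1$. Hence $u=(t-1)p_n$ satisfies $Tu=T_2u=2u$. Since $T_2=2T^2-1$, we get $5u=0$. So $p_n\in M^G$ if $\ch\F\ne5$. If $D\le5$, then $c_n$ is a combination of $a_0,c_1,c_2$, and $p_n\in\F p_1+\F p_2\subset M^G$ by Lemma \ref{lemrel}.

Now \eqref{aa}, \eqref{pa} and \eqref{H} are the multiplication rules of $\ZZ$.

\subsection{Proof of Step \ref{s2} when $d=0$}
Assume that (i) fails. By \eqref{D}, $(t-1)(2\rho_1T+2\rho_1-\rho_2)$ is a relation. If $\rho_1\ne0$, it has width 3 and gives (i). Hence $\rho_1=\rho_2=0$, and so $\lambda_1=\lambda_2$. By \eqref{B}, $Kx_1=\gamma\epsilon x_2$.

Suppose that $\eta=\half$. Then $\lambda_1=\lambda_2=1$, so $\xi\neq2$ and $\epsilon\ne0$. Since $K=4\gamma\epsilon$, we get $x_2=4x_1$. By Lemma \ref{lemg}, $f$ divides $(t-1)^5$. As (i) fails, $M$ is $\VV_2$ or $\VV_2^\times$. From now on let $\nu\ne0$.

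\begin{claim}
If $x_2=rx_1$, then {\rm(ii)} holds or $M$ is $\VV_1$.
\end{claim}
\begin{proof}
The element $e$ of Lemma \ref{leme} is fixed by $t$. This gives the relation
\[
t^3-t^{-2}+b(t^2-t^{-1})+b'(t-1),\qquad b=-1-r,\quad b'=r+2\kappa .
\]
Apply Lemma \ref{lemrel} to it and to its product with $t$. We get $p_3\sim b'\nu a_0$ and $p_4\sim b(\nu a_0-p_3)$. As (i) fails, $a_3\ne a_0$. So the first congruence gives $b'=0$. The second then gives $b(a_4-a_0)=0$.

If $a_4=a_0$, then (ii) holds, because the roots of $f$ include $1$ and are closed under inversion, and (i) fails. Otherwise $r=-1$, $\kappa=\half$, and $t^5-1$ is a relation. From $\eta\kappa=-2\ell_1$ we get $\ell_1=-\frac14\eta$. Then $\rho_1=0$ reads $8\eta=5\xi-1$. Since $\nu\ne0$, this excludes characteristic 5. So $t^5-1$ has distinct roots, and $f=t^5-1$ for the same reason as before.
\end{proof}

\begin{claim}
If $x_1,x_2$ are independent, then {\rm(iii)} holds.
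\end{claim}
\begin{proof}
Here $\epsilon=K=0$, so
\[
0=(1-4\eta)K-4(1-8\eta)\rho_1=2\eta\nu(12\eta-1).
\]
Thus $\eta=\frac1{12}$, $\nu=10\eta$ and $\ch\F\ne3,5$. From $\rho_1=0$ we get $\lambda_1=\frac34\eta$. Use \eqref{H} with $(i,j)=(1,2)$, together with $Tp_3\sim-\half p_3$. It gives $-\frac54p_3-\frac52\eta(c_1+c_2)\in M^G+\F a_0$. So for some $k\in\F$,
\begin{equation}\label{p3}
p_3+\eta ha_0\in M^G,\qquad h=t^2+t+k+t^{-1}+t^{-2}.
\end{equation}
Now $(T-1)ha_0=c_3-c_2+(k-1)(c_1-a_0)$. Hence $[Tp_3]\equiv2\eta x_3+\eta x_2$. On the other hand, \eqref{E} reads $[Tp_3]\equiv3\eta x_3+5\eta x_2$. Therefore $x_3\equiv-4x_2$.

Since $a_0,c_1,c_2,a_1-a_{-1}$ are independent, $D\ge4$. Suppose that $D\le5$. Then $c_3$ is a combination of $a_0,c_1,c_2$, so $p_3\in M^G+\F a_0$. As $a_3\neq a_0$, it follows that $p_3\in M^G$. Then $(T-1)ha_0=0$ and $x_3\equiv x_2$, contrary to $5x_2\not\equiv0$. So $D\ge6$.

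By \eqref{p3}, $R=(t^3-1)h=t^5+t^4+k(t^3-1)-t^{-1}-t^{-2}$ is a relation. Lemma \ref{lemrel}, applied to $t^{-1}R$ and $R$, gives
\[
p_4=p_2-k(p_2-p_1),\qquad p_5=p_1+p_2-p_4-k(p_3-\nu a_0).
\]
So $t^3-t^{-2}$ annihilates $k(p_3-\nu a_0)$. We have $(t^3-t^{-2})p_3=(1-t)p_3=\eta(t-1)ha_0$. Hence
\[
k\bigl(9(t^3-t^{-2})-(k-1)(t-1)\bigr)
\]
is a relation. As $D\ge6$, we get $k=0$, and so $p_5=p_1$. Finally, $tR$ gives $p_6=\nu a_0$. Therefore $a_6=a_0$.
\end{proof}

\subsection{Proof of Step \ref{s2} when $d\ne0$}
If $c_2\in\F c_1+\F a_0$, then $p_2\in\F p_1+\F a_0$. Since $a_2\ne a_0$, this forces $p_2\in\F p_1$ and $d=0$. So $a_0,c_1,c_2$ are independent, and $D\ge4$.

In Lemma \ref{lemg} we have $g\ne0$. Hence $D\le6$, and $(t-t^{-1})g$ divides a relation of the form
\[
R=t^3-t^{-3}+b_2(t^2-t^{-2})+b_1(t-t^{-1}).
\]
Lemma \ref{lemrel}, applied to $tR$ and to $(t^2-b_2t)R$, gives
\begin{align*}
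p_4-p_2+b_2(p_3-p_1)+b_1(p_2-p_0)&=0,\\
p_5-p_1+b_2(1-b_1)(p_2-p_0)+(b_1-b_2^2)(p_3-p_1)&=0 .
\end{align*}
Put $w=(t-1)p_3$, so that $(t^2+t+1)w=0$. Apply $t^4-1$ to the first equation and $t^5-1$ to the second:
\begin{align}
b_2w&=b_1\nu(a_4-a_0),\label{w1}\\
(b_2^2-b_1)(t+1)w&=b_2(1-b_1)\bigl(d-\nu(a_5-a_0)\bigr).\label{w2}
\end{align}

\begin{claim}\label{clw}
If $\nu=0$ and $w=0$, then $D=4$.
\end{claim}
\begin{proof}
By Lemma \ref{lemg} and \eqref{av}, $a_0d$ is a combination of $d,p_1,p_2,p_3$. So it lies in $\F d+M^G$. Then \eqref{D} shows that $(t^2-1)(2\rho_1T+2\rho_1-\rho_2)$ is a relation. If $D\ge5$, we get $\rho_1=\rho_2=0$, that is, $\lambda_1=\lambda_2=1$. So $g=2\epsilon(T-1)^2$, which gives $b_2=-4$ and $b_1=5$. Now \eqref{w2} says that $16d=0$, a contradiction.
\end{proof}

Let $D=6$. Then $f=t^3R$, and $\epsilon\ne0$ because $g$ must have width 4. If $b_1=b_2=0$, we have (iii). If $b_1\nu\ne0$, then applying $t^2+t+1$ to \eqref{w1} gives (v). In all other cases $w=0$: this follows from \eqref{w1} if $b_2\ne0$, and from \eqref{w2} if $b_2=0$. Then $\nu\ne0$ by Claim \ref{clw}, so $b_1=0\neq b_2$. Now \eqref{w2} gives $d=\nu(a_5-a_0)$. Since $(t+1)d=0$, we have (iv).

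Let $D\le5$. Then $V\cap M^+=\F[T]a_0$ has dimension 3. The minimal polynomial of $T$ on it has the root $1$ by Lemma \ref{lemrel}, and the root $-1$ because $Td=-d$. Call the third root $y$. Then
\[
c_3-c_1=2y(c_2-a_0),\qquad\text{and so}\qquad p_3-p_1=2y(p_2-\nu a_0).
\]
Applying $t^3-1$ gives $y\bigl(d-\nu(a_3-a_0)\bigr)=0$. If $y\ne0$, we have (iv).

Let $y=0$. Then $T$ has the eigenvalues $0,\pm1$ on $V$, so $t^4-1$ divides $f$. Also $w=0$. Since $T_4-1=8T^2(T^2-1)$, we have $c_4=a_0$ and $p_4=\nu a_0$. If $\nu\ne0$, this gives $a_4=a_0$. If $\nu=0$, then $D=4$ by Claim \ref{clw}. In both cases (ii) holds.

\subsection{Proof of Step \ref{s3}}
The relation $t^{-1}f$ gives $p_2=(1-\alpha)p_1+\alpha\nu a_0$. Since $a_2\neq a_0$, we get $\alpha\nu=0$ and $d=0$. It also gives $x_2=(1-\alpha)x_1$ and $\lambda_2=(1-\alpha)\lambda_1+\alpha$. So \eqref{B} reads $K=(1-\alpha)\gamma\epsilon$. If $\xi=\half$, then $\nu=2\gamma\neq0$ and $\alpha=0$, and this equation becomes $2\delta=\epsilon$, that is, $\xi=0$. Hence $\xi\ne\half$, and the equation determines $\lambda_1$ as in Section 3.1.

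\subsection{Proof of Step \ref{s4}}
Since $d\in V$ and $td=-d$, we have $d=\sigma(a_0+c_2-2c_1)$ for some $\sigma\in\F$. Put $m=\sigma-\eta$. By \eqref{av}, $a_0d\sim(\eta-\frac\sigma2)d+\sigma\nu a_0$. So \eqref{D} says that
\[
2\rho_1c_1+(2\rho_1-\rho_2-\sigma\nu)a_0+\half(m+\delta)d
\]
is a multiple of $\Sigma=a_0+c_2+2c_1$. Hence $\rho_1=\sigma(m+\delta)$ and $\rho_2=2\rho_1-\sigma\nu$, that is,
\begin{equation}\label{four}
(1-\xi)\ell_1=m(m+\gamma),\qquad (1-\xi)\lambda_2=m(2m+2\xi-1).
\end{equation}
Therefore $(1-\xi)(2\lambda_2-\xi)=(2m+\xi)(2m+\xi-1)$. By Lemma \ref{lemtwo},
\begin{equation}\label{tri}
x_2\ne0\quad\Longrightarrow\quad \xi=\half\ \text{ or }\ 2m=-\xi\ \text{ or }\ 2m=1-\xi .
\end{equation}

\begin{claim}
$x_2\in\F x_1$.
\end{claim}
\begin{proof}
Suppose not. Then $\delta\ne0$ by \eqref{B}. Since $[tp_2]=\gamma x_2+\sigma(x_2-2x_1)$, we have $A=\xi+m$ and $B=-2\sigma$. As $p_3=p_1$ and $x_3=x_1$, \eqref{E} gives
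\[
(2\xi-1)\ell_1=A(A-\eta).
\]
Both $A=2\eta\gamma/\delta$ and $A-\eta=\xi\eta/\delta$ are nonzero. So $\xi\ne\half$. Comparing with $(1-\xi)\ell_1=m(A-\eta)$, we get $\xi(1-\xi)=(3\xi-2)m$.

If $2m=-\xi$, this gives $\xi=0$. So $2m=1-\xi$ by \eqref{tri}, and it gives $\xi=2$. In particular $\ch\F\ne3$, since $\xi\ne\half$. Now $\ell_1=\frac34-\frac\eta2$, and $K=\delta B$ becomes $3\nu=0$. Thus $(\xi,\eta,\lambda_1)=(2,\half,1)$, which was excluded.
\end{proof}

Write $x_2=rx_1$. In Lemma \ref{leme}, $t^2e=e$ forces $\kappa=1$. So $\lambda_2=r\ell_1$ and $\sigma=\eta(1+\frac r2)$, that is, $r=2m/\eta$. With \eqref{four}, these are the data of Section 3.2 for $\mu=-m/\eta$.

If $m=0$, then $\ell_1=0$, and \eqref{B} reads $\delta(4\xi-1)=0$. This gives the two rows $\IV_1$.

If $m\ne0$, then $\lambda_2=r\ell_1$ and \eqref{four} give $2m(m+\delta)=\eta(2\xi-1)$. In the three cases of \eqref{tri}, this yields
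\[
m=-\delta,\qquad \eta=\tfrac{\xi^2}2,\qquad \eta=\tfrac{1-\xi^2}2,
\]
respectively. These are the three rows $\IV_2$.

\subsection{Proof of Step \ref{s5}}
The vectors $a_0,c_1,c_2,c_3$ are independent, and $\Sigma=c_3+2c_2+2c_1+a_0$. Since $td=-d$, the vector $d$ is a multiple of the alternating sum of the six axes. The coefficient of $a_3$ in Lemma \ref{lemg} gives
\begin{equation}\label{dsix}
d=\tfrac\epsilon4(c_3-2c_2+2c_1-a_0).
\end{equation}

\begin{claim}
If $x_2\in\F x_1$, then $M$ is $\VI_1$ or $\VI_1^\times$.
\end{claim}
\begin{proof}
In Lemma \ref{leme}, $t^2e=e$ forces $e=\half(a_{-2}+a_0+a_2)$. So $x_2=0$ and $\lambda_2=\frac\eta2$. Comparing $d=\eta(e-te)$ with \eqref{dsix} gives $\epsilon=-2\eta$, that is, $\xi=2\eta$.

By \eqref{av}, $a_0d\sim\frac\eta2(d-p_3+\nu a_0)$. So \eqref{D} reads $\frac\eta2p_3+2\rho_1c_1+ka_0\in M^G$ for some $k\in\F$. Then $(t^3-1)(2\rho_1T+k)$ is a relation of width less than 6. Hence $\rho_1=k=0$, which gives $\lambda_1=\eta$ and $p_3\in M^G$. By \eqref{A}, $\lambda_3=\eta$.

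The element $q=p_3+2p_1-\eta\Sigma$ is invariant, and $[q]=0$. Suppose that $[\Sigma]=x_3+2x_1\equiv0$. Then \eqref{x} would put a vector of $c_3+\F c_1+\F a_0$ in $V\cap M^G=\F\Sigma$, which is impossible.
\end{proof}

\begin{claim}
If $x_2\notin\F x_1$, then $M$ is $\VI_2$ or $\VI_2^\times$.
\end{claim}
\begin{proof}
By \eqref{B}, $\delta\ne0$. We have $x_3=r_2x_2+r_1x_1$ with $r_2=-2\xi/\delta$. This follows from \eqref{B} and \eqref{dsix} if $\epsilon\ne0$, and it is part of (iii) if $\epsilon=0$. By \eqref{x},
\[
p_3\in r_2(\eta c_2-\half d)+r_1\eta c_1-\eta c_3+\F a_0+M^G .
\]
The automorphism $t^3$ fixes $p_3$, exchanges $c_1$ with $c_2$, and exchanges $a_0$ with $c_3$. So the coefficients of $c_1$ and $c_2$ agree:
\[
\eta r_1-\tfrac\epsilon4r_2=(\eta+\tfrac\epsilon4)r_2 .
\]
Hence $r_1=-\xi/\eta$. By \eqref{dsix}, $B=\frac\epsilon4(r_1+2)=-\delta\epsilon/(4\eta)$.

Note that $A+\frac\eta2r_2=\eta$. We have $p_3=x_3-\eta c_3+\ell_3a_0$ and $Tc_3=c_2$. So \eqref{Tx} gives $[Tp_3]\equiv(\eta r_2-\frac\xi2-\eta)x_2$, and \eqref{E} becomes
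\[
(1-2\xi)\ell_1+\tfrac\eta2B=-\tfrac14\delta^2,\qquad\text{that is,}\qquad (2\xi-1)\ell_1=\tfrac18\xi\delta .
\]
Now $K=\delta B$ reads $\xi^2+8\xi\eta-4\eta=0$. Hence $\xi\neq\half$ and $\eta=\frac{-\xi^2}{4(2\xi-1)}$, and $\lambda_1$ has the listed value.

Lemma \ref{lemtwo} gives $\lambda_3=\frac\xi2$. Since $p_4=p_2$ and $x_4=x_2$, identity \eqref{B} for $\langle a_0,a_2\rangle$ gives $2(1-2\xi)(2\lambda_2-\xi)+\delta\nu=\gamma\epsilon$. This is the listed value of $\lambda_2$. Finally,
\[
[\Sigma]=-\frac{4\eta}\delta x_2-\frac\delta\eta x_1,\qquad [p_2+\half d]=\frac{\xi\gamma}{2\delta}x_2-\frac{\delta\epsilon}{8\eta}x_1 .
\]
So $[\Sigma]\not\equiv0$, and the listed $q$ is invariant with $[q]=0$.
\end{proof}

\subsection{Proof of Step \ref{s6}}
Assume (iv), and put $n=a_N-a_0$. Then $tn=-n$, $n^2\in M^G$ and $a_0n=\half(n-n^2)$. So $a_0d\sim\half d$. Applying $t-1$ to \eqref{D} gives
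\[
\rho_1(a_2-a_{-1})+(\rho_1-\rho_2)(a_1-a_0)=(\gamma-1)\nu n .
\]
Here $n=a_{-1}-a_2$ if $N=3$, and $n=a_3-a_{-2}$ if $N=5$. Comparing coefficients, we get $\rho_1=\rho_2=\nu(1-\gamma)$ in both cases, and also $\gamma=1$ if $N=5$. Thus $\lambda_1=\lambda_2=1$. Then $\varphi(n)=0$ by \eqref{A}, and all the $\lambda_i$ equal $1$.

If $x_N=0$, then $a_0a_N=a_0$, and by symmetry $a_0a_N=a_N$, which is absurd. So Lemma \ref{lemtwo} gives $\xi=\half$ or $\xi=2$. In both cases $K=\delta\nu$, and \eqref{B} reads
\begin{equation}\label{xN}
\delta\nu(x_N-x_1)=-\gamma\epsilon x_2 .
\end{equation}

Let $N=3$. Then $x_3=x_1-x_2$, so $(\gamma\epsilon-\delta\nu)x_2=0$. The coefficient is $-\nu/4$ if $\xi=\half$ and $2\nu$ if $\xi=2$. Hence $x_2=0$. In Lemma \ref{leme}, both $e=c_2+\kappa a_0$ and $c_2+\half a_0$ are fixed by $t^2$. So $\kappa=\half$, which means $\eta=2$. Then $\xi=\half$, and $M$ is $\IV_3$ or $\IV_3^\times$.

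Let $N=5$. Since $\gamma=1$ and $\eta\ne1$, we have $(\xi,\eta)=(\half,-\half)$. The coefficient of $a_3$ in Lemma \ref{lemg} gives $\epsilon=4\nu$, that is, $\frac52=8$. Hence $\ch\F=11$. Now \eqref{xN} reads $x_5=x_1+x_2$. Also $x_5=[n]=x_3-x_2$.

Put $q=n^2$. Then $x_5=\half(n-q)$. Applying $\varphi$ and $[\,\cdot\,]$ gives $\varphi(q)=0$ and $[q]=0$. If $x_2=rx_1$, then comparing $t^2e=e$ with $f$ gives $r=-1$ and $x_5=0$, which is false. So $[\Sigma]=x_3+3x_2+4x_1=5x_5\not\equiv0$. Hence $M$ is $\VI_3$ or $\VI_3^\times$.

Finally, assume (v). The subalgebra $\langle a_0,a_2\rangle$ has minimal polynomial $(X+1)(X^3-1)$ in $X=t^2$. It has axial dimension 4, so it is not of Jordan type, because 2-generated algebras with $x_1=0$ or $\tau=1$ have $D\le3$ (see the proof of Lemma \ref{lemrel}). By Step \ref{s2} and the case $N=3$, we get $(\xi,\eta)=(\half,2)$ and $\lambda_6=1$. In particular $\ch\F\ne3$. So $\langle a_0,a_3\rangle$ has minimal polynomial $X^4-1$ in $X=t^3$. By Step \ref{s4}, $\lambda_6=4m^2$ with $m=0$ or $m=-\delta=\frac72$. Neither $0$ nor $49$ equals $1$ in $\F$, a contradiction. This proves Theorem \ref{thm1}.\qed

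\subsection{Proof of Theorem \ref{thm2}}
Let $\ch\F=11$ and $(\xi,\eta)=(\half,-\half)=(6,5)$. Let $P$ have basis $b_i$ $(i\in\mathbb Z/5)$ and $p$. With $\Sigma=\sum b_i$, define
\begin{gather*}
b_i^2=b_i,\qquad b_ib_{i+1}=p+5(b_i+b_{i+1}),\qquad b_ib_{i+2}=-p+3\Sigma+5(b_i+b_{i+2}),\\
pb_i=p+6b_i+8(b_{i-1}+b_{i+1}),\qquad p^2=4p+8\Sigma .
\end{gather*}
This is $\VV_1(6,5)$, and we check the axioms directly. The element $9\Sigma$ is an identity. With $c=\half(b_1+b_{-1})$, put
\[
u=9\Sigma-b_0,\qquad z=p-c-b_0,\qquad x=p+5c+4b_0 .
\]
For $b_0$, the vectors $u,z$ have eigenvalue $0$, the vector $x$ has eigenvalue $6$, and $b_1-b_{-1}$, $b_2-b_{-2}$ have eigenvalue $5$. Together with $b_0$ they form a basis. We have
\[
z^2=7z+2u,\qquad zx=-x,\qquad x^2=4u .
\]
The fusion rules involving $\eta$ hold because $b_i\mapsto b_{-i}$ is an automorphism. So $b_0$, and hence every $b_i$, is an axis. The table also shows that $\chi(b_i)=1$, $\chi(p)=2$ defines an algebra homomorphism $\chi:P\to\F$.

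Let $S$ have basis $e_0,e_1,v$, with $e_i^2=e_i$, $e_0e_1=\half(e_0+e_1)+v$ and $vS=0$. This algebra appears in \cite{hrs2}. For $e_0$, the vector $v$ has eigenvalue $0$. The vector $e_0e_1-e_0$ has eigenvalue $\half=\xi$ and square $-\half v$. So $e_0$ and $e_1$ are axes. Setting $\chi(e_i)=1$ and $\chi(v)=0$ defines a homomorphism $\chi:S\to\F$.

Consider the 8-dimensional algebra
\[
M=\{(w,w')\in P\times S\mid \chi(w)=\chi(w')\},
\]
and put $a_i=(b_{i\bmod5},e_{i\bmod2})$. The fusion rule holds componentwise. The condition on $\chi$ makes the $1$-eigenspace of $a_i$ one-dimensional. So the $a_i$ are axes, and $i\mapsto1-i$ induces a flip.

The subalgebra generated by $a_0,a_1$ is invariant under $\tau$ and the flip, so it contains all the $a_i$. It maps onto $P$, and it contains $n=a_5-a_0=(0,e_1-e_0)$ and $n^2=(0,-2v)$. Hence it is $M$. Its minimal polynomial is $f=(t+1)(t^5-1)$. By Steps \ref{s2} and \ref{s6}, $M$ is $\VI_3(\half,-\half)$, and $M/\F n^2$ is $\VI_3(\half,-\half)^\times$.

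These algebras have dimensions 8 and 7, and they are not of Jordan type. Every other algebra of dimension greater than 6 in Theorem \ref{thm1} has $\xi\neq\half$ or $\xi=2\eta$. Neither holds for $(6,5)$, so the two algebras are not in the list of \cite{y}.\qed

\end{document}
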